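\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Csl}{C^*_{\mathrm{sl}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}

\title{On the Capacity of Non-Coherent Network Coding\\ with Arbitrary Relay Operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study communication through relays that broadcast $b$-bit packets. The topology changes from slot to slot, always has min-cut $h$, and is unknown to the source and the receiver. Earlier capacity results for non-coherent network coding prescribe what the relays do. We allow arbitrary relay operations and bound the capacity of the worst such network from both sides. For two-hop networks with arbitrary block codes, the Shannon capacity is $h(b-h)+o(h^2)$ when $1\ll h\ll b$, and $\Theta(b\sqrt{hb})$ when $\log h\le b\le h$. For networks of depth $q/\log q$ whose relays apply arbitrary functions within each slot, and packets of $T\ge h(h-1)$ symbols of size $q$, the capacity is $h(T-h+1)\log q+O(\log\log q)$. With such relays and short packets, it is $b^2$ up to polylogarithmic factors. Thus the overhead of coding vectors is not an artifact of linear coding. In the two long-packet regimes, no code improves even its leading constant.
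\end{abstract}

\centerline{\textbf{Keywords}}
Network coding, non-coherent communication, coding vectors, nonlinear codes, relay networks, channel capacity.

\section{Introduction}

Coding at intermediate nodes lets a source communicate at the min-cut rate \cite{ACLY}, and randomly chosen linear operations suffice \cite{Ho}. To decode, the receiver needs the resulting transfer matrix. When the topology keeps changing, this matrix is usually conveyed by a coding vector in every packet \cite{CWJ}. For min-cut $h$, the vector occupies $h$ symbols of the packet.

Koetter and Kschischang \cite{KK} proposed dispensing with the matrix and encoding information in a subspace. Jafari Siavoshani, Mohajer, Fragouli and Diggavi \cite{JMFD} found the limit of this approach. For packets of $T$ symbols from $\F_q$ and a uniformly random $h\times h$ transfer matrix, the capacity is
\begin{equation}\label{eq:old}
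i^*(T-i^*)\log q+o(1),\qquad i^*=\min[h,\lfloor T/2\rfloor],
\end{equation}
as $q\to\infty$. Long packets therefore lose as much as they would with coding vectors, and short packets cannot exploit a large min-cut.

Formula \eqref{eq:old} describes a channel that the designer creates by telling the relays to mix at random. It leaves three questions open: {\sf (i)} can other relay operations, nonlinear or with memory, avoid the overhead, {\sf (ii)} if not, what is the least possible overhead, and {\sf (iii)} what can be sent when a coding vector does not fit in a packet?

We address these questions by fixing only the statistics of the topology and optimizing over the relay operations. For two-hop networks we allow arbitrary block codes, so that our bounds concern the Shannon capacity. An overhead of $(1-o(1))h$ bits per long packet turns out to be necessary and sufficient. With short packets, the fraction of the min-cut rate that can be guaranteed is $\Theta(\sqrt{b/h})$. For multi-hop networks we allow arbitrary operations within each slot. There we show that random affine coding is asymptotically optimal for long packets, and that the saturation in \eqref{eq:old} holds for every scheme, up to polylogarithmic factors.

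Other capacity results treat additive errors \cite{SKK,BC} and general transfer matrix distributions \cite{YHMY}, but keep the relays linear. The closest earlier work is by Gadouleau and Goupil \cite{GG}. They let relays choose random points in flats of a matroid, and introduced random affine network coding, which saves about one symbol per packet. Our multi-hop achievability scheme is theirs. Our converse makes no structural assumption on the relays. Headers can be shortened when the combinations are sparse \cite{JKFA,LR} or confined to small batches \cite{YY}; our results limit what any such method can guarantee. Dana \emph{et al.} \cite{Dana} achieve the cut-set bound in broadcast erasure networks whose receiver is told the erasure locations. Our two-hop results measure the worst-case value of that side information when erasures may be dependent.

The converses share an interpretation. A relay cannot tell which of its inputs nobody else has heard, so its output must depend on nearly all of them. We show that such an output, together with the transmitted data, reveals how it was formed. It thus carries an implicit coding vector, which uses up part of the packet.

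Section~\ref{sec:model} gives the model and Section~\ref{sec:main} the results. Sections~\ref{sec:two} and~\ref{sec:multi} treat two-hop and multi-hop networks, and Section~\ref{sec:concl} concludes. Proofs of the lemmas are in Appendix~\ref{app}.

\section{Channel Model and Notation}\label{sec:model}

\subsection{Notation}

Logarithms are to base $2$, except for $\ln$. We write $[h]=\{1,\dots,h\}$ and $x_S=(x_i)_{i\in S}$. Binary entropy, relative entropy and total variation distance are denoted by $H_2$, $\KL$ and $\TV$. We use the standard bound $H_2(x)\le2\sqrt x$.

\subsection{Preliminary Lemmas}

\begin{lemma}\label{lem:genie}
Let $\Theta$ be independent of $X$, and let the components of $Y=(Y_1,\dots,Y_h)$ be independent given $(X,\Theta)$. If $U$ is a function of $(X,\Theta)$ and $G=(\Theta,U)$, then
\[
I(X;Y)\le I(X;Y|\Theta)\le H(U|\Theta)+\sum_j I(X;Y_j|G).
\]
\end{lemma}

\begin{lemma}[Correlated sampling \cite{KT,Hol}]\label{lem:cs}
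For every finite set there are a random variable $\omega$ and a map $\Psi$ such that, for all distributions $P,P'$ on the set, $\Psi(P,\omega)$ has law $P$ and $\Pb[\Psi(P,\omega)\ne\Psi(P',\omega)]\le2\TV(P,P')$.
\end{lemma}

\subsection{The Non-Coherent Network Model}

\begin{definition}[Network]
An $(h,b,D)$ network has layers $0,\dots,D$. Layer $0$ consists of $h$ \emph{transmitters}, controlled by the source. The other layers are finite sets of \emph{relays}. Layer $D$ has $h$ relays, whose packets go to the receiver. Every node emits one $b$-bit packet per slot.

A \emph{state} assigns to each relay $v$ a nonempty set $S_v$ of nodes in the preceding layer. Relay $v$ observes $S_v$ and the packet of each of its members. Nobody learns anything else about the state. States are i.i.d.\ over slots and independent of the message, with a known law that is part of the network. Every state that occurs contains $h$ node-disjoint paths from layer $0$ to layer $D$.
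\end{definition}

\begin{definition}[Two-hop capacity]
Let $D=1$. In a block code of length $n$, relay $j$ applies an arbitrary function to everything it observes in $n$ slots and delivers the resulting $nb$ bits $Y_j$. The capacity is the supremum of the rates, in bits per slot, achievable with vanishing error probability. Its infimum over all $(h,b,1)$ networks is $C^*(h,b)$.
\end{definition}

By Fano's inequality, a converse only needs to bound $I(X;Y)/n$, where $X$ collects all transmitted packets and $Y=(Y_1,\dots,Y_h)$.

\begin{definition}[Slot-by-slot capacity]
Suppose each relay applies its own arbitrary function to what it observes in the current slot. The network is then a discrete memoryless channel, over which the source may use any block code. The slot-by-slot capacity is the largest capacity of this channel over all choices of the functions. Its infimum over all $(h,b,D)$ networks is $\Csl(h,b,D)$.
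\end{definition}

In both definitions the code may depend on the law of the state. Private or common randomness does not increase the capacities, since it can be revealed to the receiver and fixed at its best value. We use it freely in achievability proofs and ignore it in converses.

A \emph{random affine combination} over $\F_q$ has coefficients drawn uniformly subject to summing to one. The \emph{coding vector} of a packet lists its coefficients in terms of the source packets.

\begin{lemma}\label{lem:rank}
Fix a state and $k$ node-disjoint paths from layer $0$ to layer $D$ whose first nodes carry linearly independent coding vectors. If the relays form independent random affine combinations over $\F_q$, then the coding vectors at the ends of the paths have expected rank at least $k(1-D/q)$.
\end{lemma}

In particular, a receiver that is told the state can obtain $hb(1-D2^{-b})$ bits per slot. This is essentially the min-cut bound $hb$.

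\section{Main Results}\label{sec:main}

\subsection{Two-Hop Networks with Arbitrary Block Codes}

\begin{theorem}\label{thm:long}
For $2\le h<b$,
\[
h(b-h)-h\;\le\; C^*(h,b)\;\le\; h(b-h)+4h^2(h/b)^{1/3}+3h\log h .
\]
Hence $C^*(h,b)=h(b-h)+o(h^2)$ as $h\to\infty$ and $b/h\to\infty$.
\end{theorem}

The leading expression is what \eqref{eq:old} gives for $q=2$ and $T=b$. Here it bounds every coding scheme.

\begin{theorem}\label{thm:short}
For all $h$ and $b$, we have $C^*(h,b)\le40\,b\sqrt{h(b+\log h)}$. If $b\ge\log h$, then
\[
\tfrac1{136}\,b\min[h,\sqrt{hb}]\;\le\; C^*(h,b)\;\le\;57\,b\min[h,\sqrt{hb}].
\]
\end{theorem}

Both theorems are proved in \S\ref{sec:two}.

\subsection{Multi-Hop Networks with Slot-by-Slot Relays}

\begin{theorem}\label{thm:deep}
For $h\ge2$ and all $b,D$,
\begin{equation}\label{eq:deep}
\Csl(h,b,D)\le hb-\min\Big[b,\;h(h-1)\log\frac{D}{h^4b}\Big]+2\log b+15 .
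\end{equation}
Fix integers $h\ge2$ and $T\ge h(h-1)$. Let $q\to\infty$ through powers of two, with $b=T\log q$ and $D=\lfloor q/\log q\rfloor$. Then
\begin{equation}\label{eq:affine}
\Csl(h,b,D)=h(T-h+1)\log q+O(\log\log q).
\end{equation}
\end{theorem}

No field appears in the definition of $\Csl$. In \eqref{eq:affine}, the depth of the network dictates the size of a coefficient, and every packet must pay for $h-1$ coefficients.

\begin{theorem}\label{thm:sat}
Let $h\ge2b$, $d=\lceil\log(h/b)\rceil$ and $D\ge d$. Then
\[
\Csl(h,b,D)\le129\,d\,b\,(b+d+2).
\]
If $s=\lceil\log 2D\rceil\le b$, then also $\Csl(h,b,D)\ge b^2/(11s)$.
\end{theorem}

These theorems are proved in \S\ref{sec:multi}. Together, the four results give the following guidelines for codes that must work for every law of the topology.

\subsubsection{Packet length}
A constant fraction of the min-cut rate requires packets of $\Omega(h)$ bits, even with unlimited memory and computation at the relays.

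\subsubsection{Nonlinear coding vs.\ coding vectors}
In the long-packet regimes of Theorems~\ref{thm:long} and~\ref{thm:deep}, explicit headers have asymptotically minimal overhead. Comparing \eqref{eq:affine} with \eqref{eq:old}, changing the relay operations saves one symbol per packet and no more.

\subsubsection{Depth}
With two hops, the rate of short packets keeps growing like $\sqrt h$. For slot-by-slot relays, about $\log(h/b)$ layers reduce this growth to at most a polylogarithmic factor.

\section{The Channel Capacity: Two-Hop Scenario}\label{sec:two}

\subsection{Achievability Schemes}

\emph{Long packets.} The transmitters send independent uniform elements of $\F_q$ with $q=2^{b-h}$. Relay $j$ sends the $h$-bit indicator of $S_j$ and a random affine combination. The coefficients for each pair $(j,S_j)$ come from common randomness. By Lemma~\ref{lem:rank}, the rate is at least $h(b-h)(1-2^{-(b-h)})\ge h(b-h)-h$.

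\emph{Short packets.} Let $b\ge\log h$, $k=\min[h,\sqrt{hb}]$ and $p=k/h$, so that $pk=p^2h\le b$. The transmitters send independent uniform elements of $\F_{2^b}$. Common randomness supplies the coefficients, a set $R$ containing each transmitter independently with probability $p$, and a uniformly random hash function from subsets of $[h]$ to $12b$ bits. Put $N_j=S_j\cap R$. Relay $j$ picks $a_j\in S_j$ uniformly and reports four items:
\begin{itemize}
\item the index $a_j$ and the packet of $a_j$;
\item the hash of $N_j$ and a random affine combination of the packets of $N_j$ (zero if $N_j$ is empty).
\end{itemize}
This takes $15b$ bits, so we use one slot in fifteen.

The receiver knows $A=\{a_1,\dots,a_h\}$. For $N\subseteq R$ it computes
\[
\ell(N)=|R\cap A|+|R\setminus A|\log(1+p)+|N\setminus A|\log(1/p),
\]
and calls $N$ a \emph{candidate} if $\ell(N)\le8b$. Since $\sum_{N\subseteq R}2^{-\ell(N)}=1$, there are at most $2^{8b}$ candidates. Except with probability $h2^{-4b}$, no $N_j$ shares its hash with a different candidate. The receiver then identifies exactly those $N_j$ that are candidates. Let $r$ be the rank of the equations from these relays together with the packets of $A$. Conditioning on whether a hash collision occurs shows that a used slot conveys at least
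\[
b\,\E r-1-h^2b2^{-4b}\ge b(\E r-2)
\]
bits.

We claim that $\E r\ge k/8$ in every state. This is clear if $\E|A|\ge k/8$, so assume otherwise. Number the relays so that $j\in S_j$. The mean of $|S_j\setminus A|/|S_j|$ is at most the probability that $a_j$ differs from all other samples. These probabilities sum to at most $\E|A|<ph/8$. Call $j$ \emph{good} if $|A|\le k/2$ and $|S_j\setminus A|\le p|S_j|/2$. By Markov's inequality, the expected number of good relays is at least $h/2$. A good relay has $|S_j|\le2|A|\le k$, and hence $|S_j\setminus A|\le b/2$.

The set $R$ is independent of the samples. Given samples for which $j$ is good, and given $j\in R$,
\[
\E\,\ell(N_j)\le\Big(1+\log\frac1p\Big)+\frac{pk}2+ph\log(1+p)+\frac{pb}2\log\frac1p\le4b .
\]
Here the first term accounts for the element $j$, and we used $\log(1/p)\le b/2$, $\log(1+p)\le1.45p$ and $p\log(1/p)\le0.54$. So $N_j$ is a candidate with conditional probability at least $1/2$. The expected number of $j\in R$ for which $N_j$ is a candidate is therefore at least $hp/4=k/4$. Applying Lemma~\ref{lem:rank} to the matching edges of these relays gives $\E r\ge k/8$.

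Rate $b$ is also achievable, by sending the same packet from all transmitters. Thus
\[
C^*(h,b)\ge b\max[1,(k/8-2)/15]\ge bk/136 .
\]

\subsection{Upper Bound for Long Packets}

Put $\gamma=(h/b)^{1/3}$. If $\gamma\ge1/4$ or $3\log h\ge h$, the bound of Theorem~\ref{thm:long} follows from $C^*\le hb$. Otherwise let $g=\lceil\gamma h\rceil$ and $m=\lfloor(h-g)/2\rfloor\ge1$.

\emph{The network.} In each slot draw a uniform $g$-subset $A\subseteq[h]$, a uniform $a_0\notin A$, and an independent uniform permutation $\pi$ of $[h]$. For relay $j$ set
\[
i_j=\pi(j),\qquad F_j=1\{i_j\in A\},\qquad
Z_j=\begin{cases}A,&F_j=0,\\ (A\setminus\{i_j\})\cup\{a_0\},&F_j=1.\end{cases}
\]
Independently for each $j$, let $S_j$ be uniform among the $m$-subsets of $[h]\setminus Z_j$ that contain $i_j$. The permutation supplies $h$ disjoint paths, and each member of $A$ is heard by just one relay.

This law is invariant under relabeling the transmitters. Hence, given $F_j$, the triple $(Z_j,S_j,i_j)$ is uniform subject to $|Z_j|=g$, $|S_j|=m$, $Z_j\cap S_j=\emptyset$ and $i_j\in S_j$. Also $\Pb[F_j=1]=g/h$.

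Fix a code of length $n$. From now on a symbol without a slot index $\tau$ denotes the whole sequence. Let $\Theta=(A,a_0,\pi)$ and $\Delta=hb-I(X;Y|\Theta)/n$. It suffices to bound $\Delta$ from below.

Using fresh randomness, draw $S_j'$ from the conditional law of $S_j$ given $(X,Y_j,Z_j)$. Define
\[
\theta_j=\frac1{nm}\sum_{\tau=1}^n\E|S_{j\tau}\setminus S'_{j\tau}|,\qquad\theta=\frac1h\sum_j\theta_j .
\]
We show that rate is lost both when $\theta$ is small and when it is large.

\emph{Small $\theta$: the outputs describe the topology.} The sequence $S_j$ is determined by $S'_j$ and the $nh$ indicators of their symmetric differences. These indicators have average mean $2m\theta_j/h\le\theta_j$. Therefore
\[
H(S_j|X,Y_j,Z_j)\le H(S_j|S_j')\le2nh\sqrt{\theta_j}.
\]
Since $Y_j$ is a function of $(X,S_j)$,
\begin{align*}
H(Y_j|X,\Theta)=H(Y_j|X,Z_j,i_j)&\ge H(Y_j|X,Z_j)-n\log h\\
&\ge n\log\binom{h-g}m-2nh\sqrt{\theta_j}-n\log h .
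\end{align*}
The outputs are independent given $(X,\Theta)$, so $n\Delta\ge\sum_jH(Y_j|X,\Theta)$. Using $\binom{h-g}m\ge2^{h-g}/h$ and concavity, we obtain
\begin{equation}\label{eq:small}
\Delta\ge h(h-g)-2h\log h-2h^2\sqrt\theta .
\end{equation}

\emph{Large $\theta$: packets heard only once are lost.} Let $G$ consist of $\Theta$ and the packets sent from outside $A$. Almost surely, relay $j$ would also output $Y_j$ if it heard $S_j'$ instead of $S_j$. The set $S'_{j\tau}$ avoids $Z_{j\tau}$. Its packets are thus contained in $G$, except for that of $i_{j\tau}$ when $F_{j\tau}=1$ and $i_{j\tau}\in S'_{j\tau}$.

Given $(X,Z_j,S_j,S'_j)$, the variables $F_{j\tau}$ and $i_{j\tau}$ are independent, the first has mean $g/h$, and the second is uniform on $S_{j\tau}$. The expected number of exceptional packets is therefore $n(g/h)(1-\theta_j)$, and
\[
I(X;Y_j|G)\le I(X;S_j'|G)+nb\,\frac gh\,(1-\theta_j).
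\]
Moreover,
\[
I(X;S'_j|G)\le I(X,\Theta;S_j'|Z_j)=I(\Theta;S_j'|X,Z_j)\le H(i_j)\le n\log h .
\]
The equality holds because $(X,Z_j,S_j')$ has the law of $(X,Z_j,S_j)$, so $I(X;S_j'|Z_j)=0$. The next step holds because, given $(X,Z_j)$, the variable $S'_j$ depends on $\Theta$ only through $i_j$. Lemma~\ref{lem:genie}, with $H(U|\Theta)\le n(h-g)b$, now gives
\begin{equation}\label{eq:large}
\Delta\ge gb\,\theta-h\log h .
\end{equation}

If $\Delta\ge h^2$, we are done. Otherwise \eqref{eq:large} gives $\theta\le2h^2/(gb)\le2\gamma^2$, and \eqref{eq:small} gives
\[
\Delta\ge h^2-(1+2\sqrt2)\gamma h^2-h-2h\log h\ge h^2-4\gamma h^2-3h\log h .
\]
This proves Theorem~\ref{thm:long}.

\subsection{Upper Bound for Short Packets}

Now we cannot afford to lose even one bit per relay and slot, so we need a finer change of measure. The next lemma is related to the reverse hypercontractive estimates that Liu and \"Ozg\"ur \cite{LO} use for relay channels. Its proof uses coordinatewise coupling in the manner of Marton \cite{Mar}. The logarithmic dependence on $\sigma$ is essential for us.

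\begin{lemma}\label{lem:tern}
Let $0<\sigma\le1$ and $c_\sigma=8+32\ln(1/\sigma)$. On $\{0,1,2\}$ put $\kappa(e,e')=1/2$ for $e\ne e'$ and $\kappa(e,e)=\sigma/2$. Extend $\kappa$ to $\{0,1,2\}^n$ by taking products. If $E$ is uniform on $\{0,1,2\}^n$ and $Y$ is the output of any channel $W$ with input $E$, then
\[
\E\log\frac{W(Y|E)}{\sum_{e'}\kappa(E,e')W(Y|e')}\le2c_\sigma I(E;Y).
\]
\end{lemma}

Put $\beta=b+\log h$ and $s=\lceil\sqrt{8h\beta}\rceil$. We will show that
\begin{equation}\label{eq:goal}
C^*(h,b)\le6sb+46\,hb\beta/s .
\end{equation}
The right side is at most $40b\sqrt{h\beta}$. Together with $C^*\le hb$, this gives both upper bounds of Theorem~\ref{thm:short}. If $6s>h$, then \eqref{eq:goal} is trivial, so assume $6s\le h$.

\emph{The network.} In each slot draw, uniformly and independently, a pair of $s\times3$ arrays $B^0,B^1$ filled with $6s$ distinct transmitters, a position $(K,E)\in[s]\times\{0,1,2\}$, and a permutation $\pi$. For relay $j$, take $B^0$ if it does not contain $\pi(j)$, and take $B^1$ otherwise. Overwrite its entry $(K,E)$ by $\pi(j)$, and call the result $B_j$.

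Relay $j$ hears one entry from each row $r$ of $B_j$, namely the one in column $V_j(r)$. We set $V_j(K)=E$, and all other choices are independent and uniform. In particular, relay $j$ hears $\pi(j)$. By symmetry, $B_j$ is a uniform array of distinct transmitters whatever $(K,E)$ is. Hence $B_j$, $K$ and $V_j$ are independent, and $V_j$ is uniform.

Fix a code of length $n$, and again let symbols denote sequences. Let $\Theta=(B^0,B^1,K,E,\pi)$. Let $G$ consist of $\Theta$ and the packets of the entries of $B^0$ and $B^1$. By Lemma~\ref{lem:genie},
\begin{equation}\label{eq:hub}
I(X;Y)\le6snb+\sum_jI(X;Y_j|G).
\end{equation}

\emph{A relay says little about row $K$.} Fix $j$ and the values of $X$ and $B_j$, and write $V=V_j$. Then $Y_j$ is a function of the $ns$ independent symbols of $V$. As in direct-sum arguments \cite{BJKS},
\begin{equation}\label{eq:sum}
I(E;Y_j|K)\le\frac1s\sum_{\tau,r}I\big(V_\tau(r);Y_j\,\big|\,V_1,\dots,V_{\tau-1}\big)\le\frac{I(V;Y_j)}s\le\frac{nb}s .
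\end{equation}
For fixed $(X,B_j,K)$, let $W$ be the channel from the uniform sequence $E$ to $Y_j$. The law of $Y_j$ given $(X,\Theta)$ is $W(\cdot|E)$.

\emph{Simulating the relay from $G$.} Define $Q(\cdot|G)$ as the output law of relay $j$ on the following artificial input. In each slot, choose a uniform entry from every row of $B_j$ other than row $K$. In row $K$, choose column $E$ with probability $1/(s+1)$ and otherwise a uniform one of the other two columns. If column $E$ is chosen, guess the packet of $\pi(j)$ uniformly. All other packets needed are in $G$. Keeping only the outcomes in which every guess is right gives
\[
Q(y|G)\ge\Big(\frac s{s+1}\Big)^n\sum_{e'}\kappa(E,e')W(y|e'),\qquad\sigma=\frac{2^{1-b}}s .
\]
Here $c_\sigma\le23\beta-1$. By Lemma~\ref{lem:tern} and \eqref{eq:sum},
\[
I(X;Y_j|G)\le\E\log\frac{W(Y_j|E)}{Q(Y_j|G)}\le\frac{2n}s+\frac{2c_\sigma nb}s\le\frac{46\,nb\beta}s .
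\]
Substituting in \eqref{eq:hub} proves \eqref{eq:goal} and Theorem~\ref{thm:short}.

\section{The Channel Capacity: Multi-Hop Scenario}\label{sec:multi}

\subsection{Achievability Scheme}

We use random affine network coding \cite{GG} over $\F_{2^s}$. Let $T=\lfloor b/s\rfloor$ and $k\le\min[h,T]$. The first $k$ transmitters send independent uniform payloads with distinct unit coding vectors, and the others repeat the first packet. Every coding vector in the network sums to one, so $k-1$ symbols specify it. By Lemma~\ref{lem:rank},
\begin{equation}\label{eq:ach}
\Csl(h,b,D)\ge k(T-k+1)\,s\,(1-D2^{-s}).
\end{equation}
The choice $k=h$, $s=\log q$ gives the lower bound in \eqref{eq:affine}. The choice $s=\lceil\log2D\rceil$, $k=\lceil T/2\rceil$ gives at least $T(T+2)s/8\ge3b^2/(32s)$, which implies the lower bound of Theorem~\ref{thm:sat}.

\subsection{Upper Bound for Long Packets}

We prove \eqref{eq:deep}, which implies the upper bound in \eqref{eq:affine}. We may assume $D\ge h^4b$. Put
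\[
L=\min\Big[\frac b{h(h-1)},\ \log\frac D{h^4b}\Big],\qquad\lambda=\log b+3,\qquad m=\Big\lfloor\frac{D-1}h\Big\rfloor\ge\frac D{2h}.
\]

\emph{The network.} A \emph{chain} on input nodes $x_1,\dots,x_h$ is the following graph of depth $h$. Put $u_1=x_1$. For $2\le i\le h$, a node $u_i$ at depth $i-1$ hears $u_{i-1}$ and the end of a private path of length $i-2$ from $x_i$. The output node $y$, at depth $h$, hears only $u_h$. We use $h$ types of \emph{stage}, each with $h$ inputs and $h$ outputs.
\begin{itemize}
\item Type $1$ consists of $h$ chains that share only their inputs.
\item Type $i$, for $2\le i\le h$, has two chains that coincide up to $u_{i-1}$ and otherwise share only their inputs. Their outputs are $y,y'$. The other $h-2$ outputs are ends of private paths from the $x_j$ with $j\notin\{1,i\}$.
\end{itemize}
Every type contains $h$ disjoint paths. In type $1$, the $j$th chain carries $x_j$. In type $i$, one chain carries $x_1$ and the other carries $x_i$.

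Concatenate $m$ stages of independent uniform types, and complete the $D$ layers by $h$ parallel paths. Each layer occupied by a stage has $w=Dh^5b$ relays. Assign the at most $h^2$ nodes that the stage has in that layer to distinct, uniformly chosen relays. Unused relays hear some fixed node and do not affect the output. This defines the law of the state.

Fix the relay functions and the law of the channel input $M$. We analyze an idealized channel in which the assigned identities are independent and uniform in $[w]$. Nodes with equal identities run separate copies of the same function, and a node that hears two equal identities outputs zero. The true channel is the idealized one conditioned on an event of probability at least $1-1/(hb)$. Revealing the indicator of this event shows that the true mutual information exceeds the idealized one by at most $2$.

Call the identity and packet of a node its \emph{symbol}, and use the name of a node for its symbol. Each symbol is generated from the symbols heard, with fresh randomness, by a rule that depends only on the layer.

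\emph{A stage that loses almost nothing.} Let $I_t$ be the mutual information between $M$ and the output symbols of stage $t$, given the types. This sequence is nonincreasing, and $I_0=H(M)\le hb$. Choose $t<m$ with $I_t-I_{t+1}\le hb/m$. By data processing, it suffices to bound $I_t$.

Fix the first $t$ types; we average over them at the end. Let $X$ be the input symbols of stage $t+1$, and let $Z_i$ be its output symbols if it has type $i$. Put $\delta_i=I(M;X)-I(M;Z_i)\ge0$. On average,
\begin{equation}\label{eq:delta}
\sum_{i=1}^h\delta_i\le\frac{h^2b}m\le\frac{2h^3b}D .
\end{equation}
Let $P_i(\cdot|z)$ be the law of $M$ given $Z_i=z$, chosen arbitrarily if $z$ has probability zero. Define
\[
\cG=\Big\{\log\frac{P(M|X)}{P(M)}>(h-1)b+2\lambda\Big\},\qquad
\cF_i=\Big\{\log\frac{P_i(M|Z_i)}{P(M)}\le(h-1)b+\lambda\Big\},
\]
and let $p=\Pb[\cG]$. Below, terms conditioned on a null event are omitted.

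\emph{Each step of a chain adds $L$ bits of noise.} Fix $i\ge2$, and let $\xi=\log\big(P(M|X)/P_i(M|Z_i)\big)$. Then $\E\xi=\delta_i$ and $\E2^{-\xi}\le1$. The variable $\xi+(2^{-\xi}-1)\log e$ is nonnegative and has mean at most $\delta_i$. It exceeds $1$ on $\cG\cap\cF_i$, where $\xi>\lambda\ge3$. Hence
\begin{equation}\label{eq:rare}
\Pb[\cG\cap\cF_i]\le\delta_i .
\end{equation}

Let $\Pb'$ describe a modified stage of type $i$ in which the two chains coincide up to $u_i$. We keep the same function $P_i$ in the definition of $\cF_i$. Given all identities, which are independent of $M$, the output is now a function of $h-1$ packets: those of $u_i$ and of the $x_j$ with $j\notin\{1,i\}$. So it takes at most $2^{(h-1)b}$ values. Each value contributes at most $1$ to the conditional mean of $P_i(M|Z_i)/P(M)$. Markov's inequality gives $\Pb'[\cF_i^c]\le2^{-\lambda}$, and thus
\begin{equation}\label{eq:often}
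\Pb'[\cG\cap\cF_i]\ge p-2^{-\lambda}.
\end{equation}

Compare the laws of $(M,X,u_{i-1},Z_i)$ under $\Pb'$ and $\Pb$, both conditioned on $\cG$. They differ only in the joint law of $(y,y')$ given $(X,u_{i-1})$. The marginals of $y$ and $y'$ are the same in both. Under $\Pb$ these symbols are independent, and under $\Pb'$ they are independent given $u_i$. The relative entropy of the first law from the second is therefore
\[
I_{\Pb'}(y;y'|X,u_{i-1},\cG)\le I(y;u_i|X,u_{i-1},\cG).
\]
Apply the inequality $\KL(\mu'\|\mu)\ge\E_{\mu'}f-\log\E_\mu2^f$ with $f=L\cdot1_{\cF_i}$. Using $\log(1+x)\le2x$, \eqref{eq:rare} and \eqref{eq:often}, we get
\begin{equation}\label{eq:step}
p\,I(y;u_i|X,u_{i-1},\cG)\ge L(p-2^{-\lambda})-2^{L+1}\delta_i .
\end{equation}

\emph{The noise displaces the message.} Given $X$, the symbols $u_1,\dots,u_h,y$ form a Markov chain. The mutual informations in \eqref{eq:step} therefore sum over $i$ to $I(y;u_2,\dots,u_h|X,\cG)$. The identity of $y$ is independent of $(M,X,u_2,\dots,u_h)$. So this sum is at most the entropy of the packet of $y$ given its identity, $X$ and $\cG$. A stage of type $1$ outputs $h$ conditionally independent copies of $y$, whence
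\[
p\,I(M;Z_1|\cG)\le p\,I(X;Z_1|\cG)\le phb-h(h-1)L(p-2^{-\lambda})+h2^{L+1}\sum_{i\ge2}\delta_i .
\]
On $\cG^c$, bound mutual information by relative entropy from the product of the unconditioned marginals of $M$ and $X$. This gives
\[
(1-p)I(M;Z_1|\cG^c)\le(1-p)I(M;X|\cG^c)\le(1-p)\big((h-1)b+2\lambda\big)+1 .
\]
Add the two bounds and one bit for the indicator of $\cG$. Since $h(h-1)L\le b$,
\[
I(M;X)=I(M;Z_1)+\delta_1\le hb-h(h-1)L+2\lambda+2+b2^{-\lambda}+h2^{L+1}\sum_{i=1}^h\delta_i .
\]
Now average over the first $t$ types. By \eqref{eq:delta}, the last term is at most $4$ on average. So $I_t\le hb-h(h-1)L+2\log b+13$. Adding $2$ for the idealization proves \eqref{eq:deep} and Theorem~\ref{thm:deep}.

\subsection{Upper Bound for Short Packets}

We use a sequence of widely heard sets whose size doubles from layer to layer. Revealing their packets will halve, at each layer, the number of packets that remain uncertain.

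\begin{lemma}\label{lem:infl}
Let $f$ map subsets of $[h]$ to $\{0,1\}^b$. For $i\notin A\subseteq[h]$, let $\delta(A,i)$ be the total variation distance between $f(U)$ and $f(U\cup\{i\})$, where $U$ is a uniform subset of $A$. If $A$ contains each element independently with probability $\alpha>0$, then $\E\sum_{i\notin A}\delta(A,i)^2\le2b/\alpha$.
\end{lemma}

\emph{The network.} By data processing we may take $D=d$. Every layer has $h$ nodes. Put $\phi_t=h2^{-t}$ and $\alpha_t=\min[1,128b/\phi_t]$. Independently for each $t<d$, let $A_t$ contain each node of layer $t$ independently with probability $\alpha_t$, and let $\pi_t$ be a uniform permutation. Relay $j$ of layer $t+1$ hears $\pi_t(j)$ and its own independent uniform subset of $A_t$.

Fix the relay functions and the input law. Let $X_t=(X_{t,i})_{i\in[h]}$ be the packets of layer $t$. Let $P_{t,j}(A,i,x)$ be the output law of relay $j$ in layer $t+1$ when $A_t=A$, $\pi_t(j)=i$ and $X_t=x$. It depends on $x$ only through $x_{A\cup\{i\}}$. Using independent copies $\omega_{t,j}$ of the variable in Lemma~\ref{lem:cs}, we may generate the packets as
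\[
X_{t+1,j}=\Psi\big(P_{t,j}(A_t,\pi_t(j),X_t),\omega_{t,j}\big)
\]
without changing their joint law. Let $G_0$ be empty, and put
\[
G_t'=(G_t,A_t,X_{t,A_t}),\qquad G_{t+1}=(G_t',\pi_t,\omega_t).
\]
Let $\Phi_t$ be the expected Hamming distance, counted in packets, between two conditionally independent copies of $X_t$ given $G_t$.

\emph{The uncertainty halves.} We claim that $\Phi_t\le\phi_t$. This is clear for $t=0$, and $\Phi_{t+1}=0$ if $\alpha_t=1$. Suppose $\alpha_t<1$, and let $X,X'$ be conditionally independent copies of $X_t$ given $G_t'$. They agree on $A_t$. By Jensen's inequality, further conditioning cannot lower a collision probability on average, so their expected distance is at most $\Phi_t$. Applying the same $(\pi_t,\omega_t)$ to both gives conditionally independent copies of $X_{t+1}$ given $G_{t+1}$.

Consider relay $j$, with $\pi_t(j)=i$. If $X_i=X'_i$, its two outputs agree. Otherwise $i\notin A_t$. Let $\delta$ and $\delta'$ be the distances of Lemma~\ref{lem:infl} for the function of relay $j$ with packets $X$ and $X'$, respectively, extended by zero on the empty set. Without node $i$, the two output laws would coincide. By Lemma~\ref{lem:cs}, the outputs differ with probability at most
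\[
2\delta+2\delta'\le\tfrac14+8\delta^2+8\delta'^2 .
\]
Average over $i$ and sum over $j$. Each of $X$ and $X'$ is independent of $A_t$, so Lemma~\ref{lem:infl} gives
\[
\Phi_{t+1}\le\Phi_t/4+32b/\alpha_t\le\phi_{t+1}.
\]

\emph{The revealed packets carry little information.} Apply Fano's inequality to each packet and its conditionally independent copy. Since $H_2(x)\le xt+\log(1+2^{-t})$,
\[
\sum_iH(X_{t,i}|G_t)\le(b+t)\Phi_t+2h2^{-t}\le(b+t+2)\phi_t .
\]
The variables $A_t,\pi_t,\omega_t$ are independent of $(X_0,X_t,G_t)$. Hence
\[
I(X_0;G_{t+1}|G_t)\le\alpha_t\sum_iH(X_{t,i}|G_t)\le128\,b(b+t+2).
\]
Finally, $\phi_d\le b$, so
\[
I(X_0;X_d)\le I(X_0;G_d)+H(X_d|G_d)\le129\,d\,b(b+d+2).
\]
This proves Theorem~\ref{thm:sat}.

\section{Conclusions}\label{sec:concl}

We studied non-coherent communication with the relay operations left to the designer. The two effects found in \cite{JMFD} for random linear coding persist in the worst case. Long packets pay an overhead proportional to the min-cut, whose leading constant we determined in two regimes. Short packets achieve only a vanishing fraction of the min-cut rate.

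Several questions remain open. We do not know whether \eqref{eq:affine} extends to $2h\le T<h(h-1)$, and the bounds of Theorem~\ref{thm:sat} differ by polylogarithmic factors. For relays that code across slots, we have matching bounds only for two hops. Finally, our converses use dependent links, and particular laws such as independent erasures may allow smaller overhead.

\appendices
\section{Proofs}\label{app}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:genie}]
The first inequality follows from the independence of $X$ and $\Theta$. Next, $I(X;Y|\Theta)\le H(U|\Theta)+I(X;Y|G)$. Finally, $H(Y|G)\le\sum_jH(Y_j|G)$, while $H(Y|X,G)=\sum_jH(Y_j|X,G)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:cs}]
Let $\omega$ be an i.i.d.\ sequence of pairs $(a,u)$, uniform on the product of the set with $[0,1]$. Output the first $a$ with $u<P(a)$. The first pair accepted for at least one of $P,P'$ is accepted for both with probability $(1-\TV)/(1+\TV)\ge1-2\TV$.
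\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:rank}]
As in \cite{Jaggi}, keep one current vector on each path. Advance layer by layer, one path at a time, for $kD$ steps. Each step replaces a vector $v$ by a uniform point of an affine space containing $v$. If $v$ lies in the span of the other current vectors, the rank cannot drop. Otherwise that span contains at most a fraction $1/q$ of the affine space. So the rank drops, by one, with probability at most $1/q$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:tern}]
We work in nats. Write $K(\mu)$ for the relative entropy of $\mu$ from the uniform distribution. We first show that any two distributions $\mu,\mu'$ on $\{0,1,2\}$ have a coupling $\nu$ with
\begin{equation}\label{eq:one}
\sum_{e,e'}\nu(e,e')\ln\frac{\nu(e,e')}{\kappa(e,e')/3}\le c_\sigma\big(K(\mu)+K(\mu')\big).
\end{equation}
Put $a=\mu-1/3$ and $a'=\mu'-1/3$. Pinsker's inequality gives $K(\mu)\ge2\|a\|_\infty^2\ge\|a\|_2^2$, and likewise for $\mu'$.

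If $\|a\|_\infty$ or $\|a'\|_\infty$ exceeds $1/8$, then $K(\mu)+K(\mu')>1/32$. The product coupling makes the left side of \eqref{eq:one} at most $K(\mu)+K(\mu')+\ln(1/\sigma)$, which suffices.

Otherwise set $\nu(e,e)=0$. For $e\ne e'$, with $e''$ the third symbol, set
\[
\nu(e,e')=\tfrac16+\tfrac13(a_e-a_{e''})+\tfrac13(a'_{e'}-a'_{e''}).
\]
This is nonnegative and has marginals $\mu,\mu'$. The left side of \eqref{eq:one} is its relative entropy from the uniform law on the six pairs. This is at most the $\chi^2$ divergence
\[
6\sum_{e\ne e'}\big(\nu(e,e')-\tfrac16\big)^2\le8\big(\|a\|_2^2+\|a'\|_2^2\big),
\]
where we used $\sum_{e\ne e''}(a_e-a_{e''})^2=6\|a\|_2^2$. This proves \eqref{eq:one}.

Now let $\mu$ be a distribution on $\{0,1,2\}^n$. Generate two sequences $e,e'$ one coordinate at a time, using \eqref{eq:one} to couple $\mu(\cdot|e_1,\dots,e_{\tau-1})$ with $\mu(\cdot|e'_1,\dots,e'_{\tau-1})$. Both marginals of the resulting law $\nu$ equal $\mu$. By the chain rule,
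\[
\sum_{e,e'}\nu(e,e')\ln\frac{\nu(e,e')}{3^{-n}\kappa(e,e')}\le2c_\sigma K(\mu).
\]
Subtract $\sum_{e,e'}\nu(e,e')\ln(3^n\mu(e'))=K(\mu)\ge0$ from the left side, and apply the log-sum inequality over $e'$. We obtain
\[
\sum_e\mu(e)\ln\frac{\mu(e)}{\sum_{e'}\kappa(e,e')\mu(e')}\le2c_\sigma K(\mu).
\]
Take $\mu$ to be the law of $E$ given $Y=y$, which is proportional to $W(y|\cdot)$, and average over $y$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:infl}]
Fix $B\subseteq[h]$, and let $U$ be a uniform subset of $B$. Its membership indicators are independent, so $\sum_{i\in B}I(1\{i\in U\};f(U))\le b$. Given either value of the $i$th indicator, the law of $f(U)$ is at distance $\delta(B\setminus\{i\},i)/2$ from its unconditional law. Pinsker's inequality therefore gives $\sum_{i\in B}\delta(B\setminus\{i\},i)^2\le2b$. Multiply by $\Pb[A=B]$ and sum over $B$. The claim follows because $\Pb[A=B\setminus\{i\}]=\frac{1-\alpha}\alpha\Pb[A=B]$ for $i\in B$.
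\end{IEEEproof}

\end{document}
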